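\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Late points and trees]{Late points of two-dimensional random walks are equivalent to those of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the late points of simple random walk on the two-dimensional torus are intersection-equivalent to the unvisited leaves of a random walk on the dyadic tree: every set is met by the two with the same probability, up to a constant factor. This follows from a comparison valid on all networks with a Harnack inequality and logarithmic resistances, including $\ZZ^2$ with arbitrary uniformly elliptic conductances. For every set and every time, the probability of covering lies between the corresponding probability on an explicit tree and a fixed power of it, after a time shift of the order of a hitting time. As an application, we find the cover time of every Ahlfors regular subset of the torus up to a tight error.
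\end{abstract}

\maketitle

\section{Introduction}

This paper is about the sites that a two-dimensional random walk reaches last. Let $\cL_n(\alpha)$ be the set of $\alpha$-late points of the torus $\ZZ_n^2$, that is, the sites still unvisited at $\alpha$ times the typical cover time (see \eqref{late}). We determine the order of
\begin{equation}\label{goal}
\PP(\cL_n(\alpha)\cap A\neq\emptyset)
\end{equation}
for \emph{every} set $A$, by showing that it is the same as for a walk on a tree. We also compare the whole law of the time needed to cover $A$ with its analogue on a tree, for a general class of two-dimensional networks.

Dembo, Peres, Rosen and Zeitouni found the leading term of the cover time \cite{DPRZ1} and the growth exponents of the late points \cite{DPRZ2}. The second term is due to Belius and Kistler \cite{BK} for Brownian motion and to Abe \cite{Abe} for the walk. Belius, Rosen and Zeitouni \cite{BRZ} proved tightness on the sphere. Limit laws were obtained recently by Louidor and Saglietti \cite{LS} for wired domains, by Zhou \cite{Zhou} for the discrete torus, and by Dembo, Rosen and Zeitouni \cite{DRZ} for the continuous torus. Abe and Biskup \cite{AB} identified the scaling limit of the late points in wired domains.

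All these works are guided by an analogy with trees. It is justified separately for each question, by barrier and decoupling estimates or by detailed results on the extremes of the Gaussian free field. Such arguments rely on a target and a medium that look alike at all scales. For an arbitrary set, or arbitrary conductances, no barrier is known in advance. The general theory of cover times \cite{DLP,Zhai} needs no such regularity, but its error on the torus is $n^2(\log n)^{3/2}$, which exceeds the second term.

Our starting point is the work of Okada \cite{Oka}. He computed the exponent of the expected number of $j$-tuples of late points by showing that, for fixed $j$, the Green matrix of the tuple can be replaced by an ultrametric matrix at the cost of a factor $n^{o(1)}$. We show that for \eqref{goal} such a replacement is possible for any number of points, and that it costs only a constant. Peres \cite{Per} proved a result of this form for the range of Brownian motion, and called it intersection-equivalence. The result here concerns the complement of the range, at times of the order of the cover time.

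\section{Known results and main results}\label{known}

We write $d$ for graph distance and $D(x,r):=\{y:d(x,y)<r\}$. Let $(S_k)$ be simple random walk on $\ZZ_n^2$, started from the uniform distribution. Put $T_x:=\inf\{k\ge1:S_k=x\}$ and, for $\alpha>0$,
\begin{equation}\label{late}
\cL_n(\alpha):=\Big\{x\in\ZZ_n^2: T_x\ge\frac{4\alpha}{\pi}(n\log n)^2\Big\}.
\end{equation}
By \cite{Zhou}, $\max_xT_x/(\frac2\pi n^2\log n)-2\log n+\log\log n$ converges in law.

Let $Y_r(\ell)$ be the sum of a Poisson$(\ell/r)$ number of independent exponential variables of mean $r$, so that
\begin{equation}\label{Y}
\EE e^{-\theta Y_r(\ell)}=\exp\Big(-\frac{\ell\theta}{1+r\theta}\Big).
\end{equation}
These laws are additive in $\ell$ and form a Markov semigroup in $r$, with generator $\ell\,\partial_\ell^2$. Consider a walk on a rooted tree, stopped when its local time at the root is $t$. Its local times are generated from the value $t$ by applying an independent copy of $Y_r$ along each edge of resistance $r$. We use one result about this model \cite{CLS}: on the binary tree of depth $m$ with unit resistances, the local time at the root when all leaves have been visited is
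\begin{equation}\label{binary}
m\,(m\log2-\log m+X_m),\qquad\text{where $(X_m)$ is tight.}
\end{equation}

Put $m:=\lceil\log_2n\rceil$ and identify $\ZZ_n^2$ with $\{0,\dots,n-1\}^2$. The dyadic squares of $\{0,\dots,2^m-1\}^2$ form a $4$-ary tree of depth $m$, whose leaves are the sites. Give its edges unit resistance, and let $\cZ_m(t)$ be the set of leaves with zero local time when the root has local time $t$.

\begin{thm}\label{torus}
For every $K$ there is $C$ such that the following holds for all large $n$. Let $K^{-1}\le\alpha\le K$ and $t:=2\alpha(\log n)^2/\log2$. For every $A\subset\ZZ_n^2$,
\begin{equation}\label{IE}
C^{-1}\PP(\cZ_m(t)\cap A\ne\emptyset)\le\PP(\cL_n(\alpha)\cap A\ne\emptyset)\le C\,\PP(\cZ_m(t)\cap A\ne\emptyset).
\end{equation}
Moreover, for $1\le\lambda\le m$,
\begin{equation}\label{IE2}
\PP(\cL_n(\alpha)\cap A=\emptyset)\le C\,\PP(\cZ_m(t+\lambda m)\cap A=\emptyset)^{1/C}+C\lambda^{-2}.
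\end{equation}
\end{thm}

\begin{rem}
The probabilities on the tree obey a recursion in one variable. For a leaf $x$, put $H_x:=1_{(0,\infty)}$ if $x\in A$ and $H_x:=1$ otherwise. For a square $Q$ with children $Q'$, put $H_Q(\ell):=\prod_{Q'}\EE H_{Q'}(Y_1(\ell))$. Then $\PP(\cZ_m(t)\cap A=\emptyset)=H_{\rm root}(t)$.
\end{rem}

\begin{cor}\label{regular}
Let $0<\delta\le2$. Let $A_n\subset\{0,\dots,n-1\}^2$ be nonempty sets with $K^{-1}r^\delta\le|A_n\cap D(x,r)|\le Kr^\delta$ for $x\in A_n$ and $1\le r\le n$, the balls being those of $\ZZ^2$. Then the sequence
\[
\frac{\max_{x\in A_n}T_x}{\frac2\pi n^2\log n}-\delta\log n+\log\log n
\]
is tight.
\end{cor}

This applies, for instance, to a line or to a Sierpi\'nski carpet. For the whole torus it is contained in \cite{Zhou}. Our method does not give limit laws.

Theorem \ref{torus} is deduced from a general comparison, for which we need three definitions.

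\begin{dfn}
A matrix $G$ indexed by a finite set $A$ is a \emph{potential matrix} if it is invertible and $L:=G^{-1}$ has nonpositive off-diagonal entries and nonnegative row and column sums. Let $\PP^x$ be the law of the killed Markov chain with generator $-L$, and put $\nu:=\sum_x(L^T\one)_x\PP^x$. We write $\ell^{G,t}=(\ell_x^{G,t})_{x\in A}$ for the total occupation times of a Poisson process of paths with intensity $t\nu$.
\end{dfn}

If $G$ is the Green function of a network killed at a root, restricted to $A$, then $\ell^{G,t}$ is the local time field on $A$ when the local time at the root is $t$. Given nondecreasing functions $F_x:[0,\infty)\to[0,1]$, we set
\[
\Phi_G(t):=\EE\prod_{x\in A}F_x(\ell_x^{G,t}),\qquad q_G(t):=\PP(\ell_x^{G,t}=0\text{ for some }x\in A).
\]
For $F_x=1_{(0,\infty)}$, the number $\Phi_G(t)=1-q_G(t)$ is the probability that $A$ has been covered.

Now consider an infinite connected graph with degrees at most $K$ and conductances in $[K^{-1},K]$. The walk jumps along each edge at a rate equal to its conductance. Let $G_B$ be its Green function when it is killed on leaving $B$, and put $G_{z,r}:=G_{D(z,r)}$.

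\begin{dfn}\label{2d}
The network is \emph{two-dimensional} if, for all $z$ and $r\ge1$,
\begin{enumerate}
\item[(a)] $D(z,2r)$ is covered by $K$ balls of radius $r$;
\item[(b)] if $h\ge0$ is harmonic on $D(z,2r)$, then $h(x)\le Kh(y)$ for $x,y\in D(z,r)$;
\item[(c)] $G_{z,2r}(z,x)\ge K^{-1}$ if $d(z,x)\le r$, and $G_{z,2r}(z,x)\le K$ if $d(z,x)\ge r$.
\end{enumerate}
\end{dfn}

By the heat kernel estimates of \cite{Del}, these conditions hold for some $K$ whenever $|D(z,r)|\asymp r^2$ and the Poincar\'e inequality holds. In particular they hold for $\ZZ^2$ with any conductances bounded above and below. No periodicity or ergodicity is assumed.

Fix a vertex $o$ and an integer $m\ge1$. Let $A\subset D(o,2^{m+1})$, and put
\[
g:=G_{o,200\cdot2^m},\qquad\gamma(x,r):=g(x,x)-G_{x,r}(x,x).
\]
Up to a bounded error, $\gamma(x,r)$ is the resistance between $D(x,r)$ and the outer boundary.

\begin{dfn}
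A \emph{hierarchy} on $A$ is a sequence of successively finer partitions $\cP_0=\{A\},\cP_1,\dots,\cP_m$, where $\cP_m$ consists of singletons, each cell of $\cP_k$ has diameter at most $K2^{m-k}$, and each ball of radius $2^{m-k}$ meets at most $K$ cells of $\cP_k$. We write $|x\wedge y|$ for the largest $k$ such that $x$ and $y$ share a cell of $\cP_k$.
\end{dfn}

Dyadic squares give a hierarchy in $\ZZ^2$. Remark \ref{cubes} gives one in general.

\begin{thm}\label{main}
For every $K$ there is $p<\infty$ with the following property. Take a two-dimensional network and a set $A$ with a hierarchy, as above. Let $G$ and $G'$ be potential matrices on $A$, not necessarily symmetric, with the same diagonal, and suppose that both satisfy
\begin{equation}\label{class}
\gamma(x,2^{m-|x\wedge y|})-K\le G(x,y)\le g(x,y)+K\qquad(x,y\in A).
\end{equation}
Put $R:=\max_xG(x,x)$. Then, for all nondecreasing $F_x:[0,\infty)\to[0,1]$ and all $t\ge0$,
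\begin{equation}\label{compare}
\Phi_G(t)^p\le\Phi_{G'}(t+R).
\end{equation}
In particular, define an ultrametric matrix $U$ by $U(x,x):=G(x,x)$ and, for $x\neq y$,
\[
U(x,y):=\Big(\min_{z\in P}\gamma(z,2^{m-k})-K-1\Big)_+,\qquad\text{where }k=|x\wedge y|,\ \ x,y\in P\in\cP_k.
\]
Then $U$ is the Green function of a tree network with leaf set $A$, and
\begin{equation}\label{sandwich}
\Phi_U(t)\le\Phi_G(t)\le\Phi_U(t+R)^{1/p}.
\end{equation}
\end{thm}

\begin{rem}
The main example is $G=g|_A$. The shift $R$ is the largest mean local time at the root needed to hit one point of $A$. Since $t$ is arbitrary, \eqref{sandwich} controls both tails of the cover time, including large deviations. Other choices of $F_x$ treat the minimum of the local time, or the Laplace transform of any weighted count of unvisited sites.
\end{rem}

We now describe the three steps in the proof of Theorem \ref{main}.

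\smallskip
(I) \emph{Comparison of local times.} A resolvent identity shows that $\Phi_G$ increases with the off-diagonal entries of $G$ (Lemma \ref{slepian}). This gives the first inequality in \eqref{sandwich}. It is an analogue of Slepian's lemma, which is used in \cite{BZ} to compare the Gaussian free field with branching random walk. A Slepian lemma for permanental vectors appears in \cite{DA}.

\smallskip
(II) \emph{The reverse inequality.} We remove the scales one at a time, starting from the finest. At each scale we must lower the correlation between neighboring cells, which decreases $\Phi$. We compensate by using the $p$-th roots of the functions produced by the recursion on the tree. The concavity of the root gives a gain with the same form as the loss. Thus a fixed $p$ makes every step monotone, and no error accumulates (Proposition \ref{holder}). This use of a power is related to the semigroup proofs of Gaussian H\"older inequalities \cite{CDP} and to Guerra's interpolation \cite{Gue}.

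\smallskip
(III) \emph{The intermediate matrices.} Step (II) needs a Markov chain at each scale, and the correlations between distant cells must not decrease from one scale to the next. We construct these chains in Section \ref{matrix}.

\section{Basic properties}\label{basic}

We assume throughout that $K\ge2$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $K$ and may change from line to line.

\subsection{Potential matrices}

For a potential matrix $G=L^{-1}$, put $c_x:=L(x,x)$ and $c_{xy}:=-L(x,y)$ for $x\ne y$. As in \cite{Oka}, $\chi(G)$ is the sum of the entries of $G^{-1}$. It equals the total mass of $\nu$. For a positive vector $\theta$ and $\Theta:=\mathrm{diag}(\theta)$, the Feynman--Kac formula gives $\nu(1-e^{-\langle\theta,\ell\rangle})=\one^TL(L+\Theta)^{-1}\Theta\one$. Hence
\begin{equation}\label{laplace}
\EE e^{-\langle\theta,\ell^{G,t}\rangle}=\exp\big(-t\chi(G+\Theta^{-1})\big).
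\end{equation}
Let $J$ be the matrix with all entries equal to one.

\begin{lem}\label{ops}
Each of the following operations preserves potential matrices and acts as stated on the law of the field.
\begin{enumerate}
\item[(i)] Restriction to a subset restricts the field. A block-diagonal matrix has independent fields on its blocks. For $a>0$, $\ell^{aG,at}$ has the law of $a\ell^{G,t}$.
\item[(ii)] For $r\ge0$, $\ell^{G+rJ,t}$ has the law of $\ell^{G,Y_r(t)}$.
\item[(iii)] Let $P\mapsto z_P$ map a finite set into $A$, and let $\kappa_P>0$. The matrix $G(z_P,z_Q)+\kappa_P1_{\{P=Q\}}$ has the field $(Y_{\kappa_P}(\ell^{G,t}_{z_P}))_P$, with independent copies of $Y$. If the map is injective, $\kappa_P=0$ is allowed.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction corresponds to the trace of the chain, and the rest of (i) is immediate. For (ii), the new inverse is
\begin{equation}\label{addJ}
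L-\frac{r\,L\one\one^TL}{1+r\chi(G)}.
\end{equation}
For (iii), let $\Pi$ be the matrix of the map, $\kappa:=\mathrm{diag}(\kappa_P)$ and $V:=\Pi^T\kappa^{-1}\Pi$. The matrix $V$ is diagonal, and the new inverse is
\begin{equation}\label{woodbury}
\kappa^{-1}-\kappa^{-1}\Pi(L+V)^{-1}\Pi^T\kappa^{-1}.
\end{equation}
Both inverses have the required signs; for \eqref{woodbury} we use $(L+V)^{-1}V\one\le\one$ and the same inequality for $L^T$. The laws follow from \eqref{laplace} and \eqref{Y}. The case $\kappa_P=0$ is a limit.
\end{proof}

Thus the Green function of a tree network is a potential matrix, and its field is the one described in Section \ref{known}. We also use Harris' inequality for Poisson processes \cite[Chapter 20]{LP}. It gives
\begin{equation}\label{harris}
\prod_j\Phi_{G|_{A_j}}(t)\le\Phi_G(t)\qquad\text{for every partition $(A_j)$ of $A$.}
\end{equation}

We next introduce the occupation fields of the two halves of a path. Let $\xi_x^G$ have the law of the occupation field up to time $u$, under the measure $1_{\{X_u=x\}}\,\nu(dX)\,du$. This measure has mass $(\one^TLG)_x=1$. Let $\zeta^G_y$ have the law of the total occupation field under $\PP^y$. Then
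\begin{equation}\label{halves}
\EE e^{-\langle\theta,\xi_x^G\rangle}=[\one^T(I+\Theta G)^{-1}]_x,\qquad
\EE e^{-\langle\theta,\zeta_y^G\rangle}=[(I+G\Theta)^{-1}\one]_y.
\end{equation}
All summands in the expressions below are independent. Let $N_x$ be the total number of visits to $x$, and $N_{xy}$ the total number of jumps from $x$ to $y$, in the Poisson process of paths. The Mecke formula and the Markov property give, for $\ell=\ell^{G,t}$ and bounded $\psi$,
\begin{equation}\label{mecke}
\EE[\ell_x\psi(\ell)]=t\,\EE\psi(\ell+\xi^G_x+\zeta^G_x),\qquad
\EE[N_{xy}\psi(\ell)]=t\,c_{xy}\,\EE\psi(\ell+\xi^G_x+\zeta^G_y).
\end{equation}

\begin{lem}\label{slepian}
Let $G,G'$ be potential matrices on $A$, and let $f\in C_b^2([0,\infty)^A)$. Then
\begin{multline}\label{duhamel}
\EE f(\ell^{G',t})-\EE f(\ell^{G,t})\\
=\sum_{x,y}(G'-G)(x,y)\int_0^t\EE\,\partial_x\partial_yf\big(\ell^{G,t-u}+\ell^{G',u}+\xi_x^G+\zeta_y^{G'}\big)\,du.
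\end{multline}
In particular, if $G\le G'$ entrywise and the diagonals agree, then $\Phi_G(t)\le\Phi_{G'}(t)$.
\end{lem}

\begin{proof}
The resolvent identity gives
\[
\chi(G+\Theta^{-1})-\chi(G'+\Theta^{-1})=\one^T(I+\Theta G)^{-1}\Theta\,(G'-G)\,\Theta(I+G'\Theta)^{-1}\one.
\]
Together with \eqref{laplace}, \eqref{halves} and $e^{-tb}-e^{-ta}=(a-b)\int_0^te^{-(t-u)a-ub}du$, this proves \eqref{duhamel} for $f=e^{-\langle\theta,\cdot\rangle}$. By continuity, coordinates of $\theta$ may vanish. A smooth function of compact support is a $C^2$-uniform limit of polynomials in the variables $e^{-\ell_x}$. The general case follows by truncation and smoothing.

If the $F_x$ are smooth with bounded derivatives, then $\partial_x\partial_y\prod_zF_z\ge0$ for $x\ne y$, and the last claim follows. A general $F_x$ is a limit of such functions at $0$ and at its continuity points. This suffices, because the law of $\ell_x$ has no atom other than $0$.
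\end{proof}

\subsection{Green functions}

We work in a two-dimensional network. The function $G_{x,2r}(x,\cdot)-G_{x,r}(x,\cdot)$ is harmonic on $D(x,r)$. By Definition \ref{2d}(c) and the maximum principle, it takes values in $[0,K]$, and for integer $r$ its value at $x$ is at least $1/K$. In particular,
\begin{equation}\label{loggrowth}
G_{x,r'}(x,y)\le G_{x,r}(x,y)+K\lceil\log_2(r'/r)\rceil\qquad(1\le r\le r').
\end{equation}

\begin{lem}\label{green}
There is $\beta>0$ such that, for $x,y,y'\in D(o,2^{m+1})$ and $1\le r\le r'\le2^{m+2}$,
\begin{enumerate}
\item[(i)] $c\log(r'/r)-C\le\gamma(x,r)-\gamma(x,r')\le C\log(r'/r)+C$;
\item[(ii)] $|g(x,y)-\gamma(x,d(x,y)\vee1)|\le C$;
\item[(iii)] $|\gamma(x,r)-\gamma(y,r)|\le C\log(2+d(x,y)/r)$;
\item[(iv)] $|g(x,y)-g(x,y')|\le C\big(d(y,y')/d(x,y)\big)^{2\beta}$ if $0<d(y,y')\le d(x,y)/4$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i) and (ii) for all points of $D(o,20\cdot2^m)$ and radii up to $40\cdot2^m$. Part (i) follows from the remarks above.

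For (ii), let $r=d(x,y)\vee1$. Write $g(x,\cdot)-G_{x,r}(x,\cdot)$ as a telescoping sum over the radii $2^jr\le80\cdot2^m$. The $j$-th term is bounded by $3K$ and harmonic on $D(x,2^jr)$. The Harnack inequality implies H\"older continuity, so its values at $x$ and $y$ differ by at most $C2^{-2\beta j}$ for some $\beta>0$. Summing over $j$ gives (ii).

For (iii), part (i) lets us assume $r\ge d(x,y)$. Choose $v$ with $d(x,v)=\lceil3r\rceil$. By (i), (ii) and the symmetry of $g$, both $\gamma(x,r)$ and $\gamma(y,r)$ equal $\gamma(v,r)+O(1)$.

Finally, $g(x,\cdot)$ is harmonic on $D(y,d(x,y)/2)$, and by (i) and (ii) its oscillation on this ball and its boundary is bounded. This gives (iv).
\end{proof}

\begin{rem}\label{cubes}
Every set $A$ has a hierarchy, after enlarging $K$, by the construction in \cite{Chr}. Let $A_0=A$, and let $A_i$ be a maximal $8^i$-separated subset of $A_{i-1}$. Attach each point of $A_{i-1}$ to a nearest point of $A_i$. The points of $A$ that descend from $z\in A_i$ form a cell contained in $D(z,2\cdot8^i)$ and containing $A\cap D(z,8^i/4)$. Use these cells for $\cP_k$, $k\ge1$, with $i=\lfloor(m-k)/3\rfloor$.
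\end{rem}

\section{Proofs of Theorems \ref{torus} and \ref{main}}

\subsection{Some estimates for the proof of Theorem \ref{main}}

The first proposition is step (II). A prime denotes a derivative in $\ell$, and a dot a derivative in $s$.

\begin{prop}\label{holder}
Let $(G_s)_{0\le s\le1}$ be a $C^1$ family of potential matrices such that, for constants $a_x\ge1$ and $C_0\ge0$,
\[
\dot G_s(x,x)=-a_x,\qquad c_x\le1,\qquad\dot G_s(x,y)\ge-C_0\,c_{xy}\quad(x\ne y).
\]
Let $H_x(s,\ell)=\EE H_x(0,Y_{a_xs}(\ell))$ take values in $[\epsilon,1]$, $\epsilon>0$, and have bounded derivatives of each order in $\ell$. Suppose that, for some $\lambda\ge0$ and all $x$ and $s$, the function $H=H_x(s,\cdot)$ satisfies
\begin{equation}\label{reg}
0\le H'\le\lambda H,\qquad e^{\lambda\ell}H'(\ell)\text{ is nondecreasing in $\ell$}.
\end{equation}
If $p\ge1+C_0(1+4\lambda)$, then $\EE\prod_xH_x(s,\ell_x^{G_s,t})^{1/p}$ is nondecreasing in $s$.
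\end{prop}

\begin{proof}
Put $f:=\prod_xH_x^{1/p}$ and $h_x:=H_x'/H_x$. For $x\ne y$,
\[
\partial_x\partial_yf=\frac{h_xh_y}{p^2}f,\qquad
\partial_x^2f=\Big(\frac{H_x''}{pH_x}-\frac{p-1}{p^2}h_x^2\Big)f,\qquad
\dot f=\sum_xa_x\ell_x\frac{H_x''}{pH_x}f.
\]
By \eqref{duhamel}, with $\ell=\ell^{G_s,t}$,
\[
\frac d{ds}\EE f(\ell)=\EE\dot f(\ell)+t\sum_{x,y}\dot G_s(x,y)\,\EE\,\partial_x\partial_yf(\ell+\xi_x^{G_s}+\zeta_y^{G_s}).
\]
We apply \eqref{mecke}. The terms containing $H_x''$ cancel, and we obtain
\[
p^2\frac d{ds}\EE f(\ell)\ge(p-1)\sum_x\EE[\ell_xh_x^2f]-C_0\sum_{x\ne y}\EE[N_{xy}h_xh_yf].
\]
Each visit has at most one incoming and one outgoing jump. Hence $\sum_{x\ne y}N_{xy}h_xh_y\le\sum_xN_xh_x^2$, and it remains to show
\begin{equation}\label{visits}
\EE[N_xh_x^2f]\le(1+4\lambda)\,\EE[\ell_xh_x^2f].
\end{equation}
Condition on the jump chains and on $(\ell_y)_{y\ne x}$, and suppose $N_x\ge1$. Then $\ell_x$ has the Gamma law with shape $N_x$ and rate $c_x$. By \eqref{reg}, the function $e^{4\lambda\ell}h_x^2H_x^{1/p}$ is nondecreasing. Therefore the law of $\ell_x$, reweighted by $h_x^2H_x^{1/p}$, stochastically dominates the Gamma law with shape $N_x$ and rate $c_x+4\lambda$. Its mean is thus at least $N_x/(1+4\lambda)$, which proves \eqref{visits}.
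\end{proof}

A covering probability vanishes at $\ell=0$, so it does not satisfy $H'\le\lambda H$. The next lemma shows that the time shift $R$ repairs this.

\begin{lem}\label{shift}
Let $W$ be a potential matrix with $\chi(W)\le\chi_0$, and let $1\le u\le R$. Then $H(\ell):=\EE\,\Phi_W(\ell+Y_u(R))$ satisfies \eqref{reg}, with $\lambda$ depending only on $\chi_0$. Its $j$-th derivative is bounded by $(2\chi_0)^j$.
\end{lem}

\begin{proof}
Write $\chi=\chi(W)$. Conditioning on the number of paths gives
\[
\Phi_W(\ell)=\sum_{k\ge0}e^{-\chi\ell}\frac{(\chi\ell)^k}{k!}f_k,\qquad0\le f_0\le f_1\le\dots\le1.
\]
This gives the bound on the derivatives. It also shows that $e^{\chi\ell}\Phi_W'(\ell)$ is nonnegative and nondecreasing. Both properties pass to $H$.

The variable $Y=Y_u(R)$ has an atom at $0$ and a density $\rho$ on $(0,\infty)$, and $e^{y/u}\rho(y)$ is nondecreasing. Since $u\ge1$, for $\delta>0$ we have
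\[
\int_0^\infty\Phi_W(\ell+\delta+y)\rho(y)\,dy\le e^\delta\int_0^\infty\Phi_W(\ell+y)\rho(y)\,dy.
\]
So the density contributes at most $H(\ell)$ to $H'(\ell)$. The atom contributes at most
\[
\Phi_W'(\ell)\le e^\chi\int_0^1\Phi_W'(\ell+y)\,dy\le e^\chi\Phi_W(\ell+1)\le\frac{e^\chi H(\ell)}{\PP(Y\ge1)}.
\]
Finally, $\PP(Y\ge1)\ge(1-e^{-R/u})e^{-1/u}\ge(1-e^{-1})e^{-1}$.
\end{proof}

We now state the result of step (III). Let $b$ be a large power of $2$. Put $\cQ_i:=\cP_{i\log_2b}$ for $0\le i\le i_1:=\lfloor m/\log_2b\rfloor$. A cell is always considered together with its level, and $\hat P\in\cQ_{i-1}$ denotes the parent of $P\in\cQ_i$. Define
\[
\tau(P):=\min_{x\in P}\gamma(x,2^mb^{-i})-K-1\qquad(P\in\cQ_i).
\]
By Lemma \ref{green}, if $b$ is large enough then
\begin{equation}\label{edges}
1\le\tau(P)-\tau(\hat P)\le C\log b.
\end{equation}

\begin{prop}\label{models}
There are constants $b,\Lambda,C_0$ and $i_0\ge1$, depending only on $K$, with the following property. Suppose that $i_1\ge i_0$ and that $A$ is $\Lambda b$-separated. Then \eqref{edges} holds, the cells of $\cQ_{i_1}$ are singletons, and there are symmetric potential matrices $M_{i,s}$ on $\cQ_i$, for $i_0\le i\le i_1$ and $0\le s\le1$, which are smooth in $s$ and satisfy:
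\begin{enumerate}
\item[(a)] $M_{i,s}(P,P)=(1-s)\tau(P)+s\tau(\hat P)\ge1$;
\item[(b)] the rates of $M_{i,s}$ obey $c_P\le1$, and $\dot M_{i,s}(P,Q)\ge-C_0c_{PQ}$ for $P\ne Q$;
\item[(c)] $M_{i+1,1}(P,Q)\le M_{i,0}(\hat P,\hat Q)$ for $P,Q\in\cQ_{i+1}$;
\item[(d)] $M_{i_1,0}(x,y)\ge g(x,y)+K$ for $x\ne y$.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{matrix}.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of \eqref{compare}]
Replacing $F_x$ by $\epsilon+(1-\epsilon)F_x$, we may assume $F_x\ge\epsilon$. We can split $A$ into $k\le C$ sets $A_j$ that are $\Lambda b$-separated. We have $\Phi_G^k\le\prod_j\Phi_{G|_{A_j}}$, so by \eqref{harris} it is enough to treat each $A_j$ and then multiply $p$ by $k$. If $i_1<i_0$, then $|A|\le C$, and the same argument reduces the claim to single points, where it is trivial. We may therefore assume that Proposition \ref{models} applies.

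Define a tree matrix $\bar U$ with the same diagonal as $G$. For $x\ne y$, let $\bar U(x,y):=\tau(P)$, where $P$ is the deepest cell of $\cQ_{i_0},\dots,\cQ_{i_1}$ containing $x$ and $y$. Put $\bar U(x,y):=0$ if there is no such cell. By \eqref{class}, $G(x,x)\ge\tau(\{x\})+1$ and $\bar U\le G'$. In view of Lemma \ref{slepian}, it suffices to show
\begin{equation}\label{target}
\Phi_G(t)\le\Phi_{\bar U}(t+R)^{1/p}.
\end{equation}

For a cell $P$ of level at least $i_0$, and for $1\le u\le\tau(P)$, put
\[
H_{P,u}(\ell):=\EE\,\Phi_{\bar U|_P-uJ}\big(\ell+Y_u(R)\big).
\]
The matrix $\bar U|_P-\tau(P)J$ belongs to a tree with at most $C$ edges at the root, each of resistance at least $1$. Hence $\chi(\bar U|_P-uJ)\le C$, and Lemma \ref{shift} gives \eqref{reg} with $\lambda\le C$. By Lemma \ref{ops}(ii) and the additivity of $Y$,
\begin{equation}\label{flow}
H_{P,u-r}(\ell)=\EE H_{P,u}(Y_r(\ell)).
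\end{equation}
Increasing functions of the single variable $Y_{\tau(P)}(R)$ are positively correlated. Therefore
\begin{equation}\label{merge}
\prod_{Q:\,\hat Q=P}H_{Q,\tau(P)}\le H_{P,\tau(P)}.
\end{equation}

We now follow the quantity
\[
\Psi_i(s):=\EE\prod_{P\in\cQ_i}H_{P,\,M_{i,s}(P,P)}\big(\ell_P^{M_{i,s},t}\big)^{1/p}
\]
from $i=i_1$ down to $i=i_0$.

\emph{The finest level.} Raise the diagonal of $M_{i_1,0}$ to that of $G$. By (d) and \eqref{class}, the resulting matrix dominates $G$. Lemmas \ref{slepian} and \ref{ops}(iii) give
\[
\Phi_G(t)\le\EE\prod_{x\in A}H_{\{x\},\tau(\{x\})}\big(\ell_x^{M_{i_1,0},t}\big)\le\Psi_{i_1}(0).
\]

\emph{Within a level.} Let $i>i_0$. By (a), (b), \eqref{edges} and \eqref{flow}, Proposition \ref{holder} applies. It gives $\Psi_i(0)\le\Psi_i(1)$ for $p\ge1+C_0(1+4\lambda)$.

\emph{Between levels.} The two matrices on $\cQ_{i+1}$ that appear in (c) have the same diagonal. Add $\eta I$ to both, apply Lemmas \ref{slepian} and \ref{ops}(iii), and let $\eta\downarrow0$. With \eqref{merge} this gives
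\[
\Psi_{i+1}(1)\le\EE\prod_{Q\in\cQ_{i+1}}H_{Q,\tau(\hat Q)}\big(\ell_{\hat Q}^{M_{i,0},t}\big)^{1/p}\le\Psi_i(0).
\]

\emph{The coarsest level.} We have $|\cQ_{i_0}|\le C$. For $p\ge|\cQ_{i_0}|$, H\"older's inequality gives
\[
\Psi_{i_0}(0)^p\le\prod_{P\in\cQ_{i_0}}\EE H_{P,\tau(P)}(Y_{\tau(P)}(t))=\prod_{P\in\cQ_{i_0}}\Phi_{\bar U|_P}(t+R)=\Phi_{\bar U}(t+R).
\]
These four steps prove \eqref{target}.
\end{proof}

\begin{proof}[Proof of \eqref{sandwich}]
The values defining $U$ are nondecreasing along nested cells, and $U(x,y)<U(x,x)$ for $y\ne x$. So $U$ is the Green function of a tree network. We have $U\le G$ by \eqref{class}, and Lemma \ref{slepian} gives the first inequality. By Lemma \ref{green}(iii), $U$ satisfies \eqref{class} with a larger constant. The second inequality is then \eqref{compare}.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}

Give every edge of $\ZZ^2$ the conductance $w:=(\log2)/(2\pi)$. Then $\gamma(x,2^{m-k})=k+O(1)$. We call a potential matrix on $A\subset\{0,\dots,2^m-1\}^2$ \emph{logarithmic} for a given hierarchy if
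\[
|x\wedge y|-O(1)\le G(x,y)\le m-\log_2(d(x,y)\vee1)+O(1).
\]
This is \eqref{class}. The matrices $g|_A$ and $(|x\wedge y|)_{x,y\in A}$ are both logarithmic.

\begin{lem}\label{lattice}
Let $G$ and $G'$ be logarithmic for the same hierarchy. For large $m$, $t=O(m^2)$ and $s\ge0$,
\begin{gather}
(1-q_G(t))^C\le1-q_{G'}(t+Cm),\label{L1}\\
q_G(t+s)\ge e^{-2s/m}q_G(t),\label{L2}\\
q_{G'}(t)\le Cq_G(t).\label{L3}
\end{gather}
Here $C$ depends only on $K$ and the implied constants.
\end{lem}

\begin{proof}
Choose $a=1+O(1/m)$ with $aG(x,x)\ge G'(x,x)$ for all $x$. Let $G''$ be $G'$ with its diagonal raised to that of $aG$. Both $aG$ and $G''$ are logarithmic. By Lemma \ref{ops}, $q_{aG}(at)=q_G(t)$ and $q_{G''}\ge q_{G'}$. So \eqref{compare} gives \eqref{L1}.

A site $x$ that is unvisited at time $t$ stays unvisited until $t+s$ with probability $e^{-s/G(x,x)}$. This gives \eqref{L2}. Finally, \eqref{L1} implies $q_{G'}(t+Cm)\le Cq_G(t)$, and \eqref{L3} follows from \eqref{L2}.
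\end{proof}

It remains to pass to a single walk run for a deterministic time. Let $X$ be the walk on $\ZZ_n^2$ with rate $w$ per edge, and let $\sigma_A$ be the time at which it covers $A$. Until the last paragraph of this section, we assume that $A$ is nonempty and lies in a square of side less than $n/4$. We use the dyadic hierarchy and put $q(t):=\PP(\cZ_m(t)\cap A\ne\emptyset)$. This is $q_G(t)$ for $G(x,y)=|x\wedge y|$.

We cut $X$ into independent cycles by the splitting method of \cite{Num}. Choose a square $Q$ of side $\lfloor n/4\rfloor$ at distance at least $2$ from $A$. Let $\Gamma$ be the middle third of the row of sites just outside one side of $Q$, and let $\mathbf e$ be the uniform distribution on $\Gamma$.

For $x,y\in\Gamma$, consider the excursions of $X$ away from $A\cup\Gamma$ that go from $x$ to $y$ and have duration in $ds$. They occur at a rate $k_{xy}(s)\,ds$ per unit time at $x$. Counting only the excursions inside $Q$, we find $k_{xy}(s)\ge cn^{-4}$ for $n^2\le s\le2n^2$. Indeed, the killed heat kernel of $Q$ is a product of two one-dimensional kernels, of orders $n^{-3}$ and $n^{-1}$ at these points. So, for a small constant $\kappa>0$, we can independently mark each excursion of duration $s\in[n^2,2n^2]$ with probability
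\[
\kappa\,\mathbf e(x)\mathbf e(y)n^{-2}/k_{xy}(s).
\]
The endpoint of a marked excursion has law $\mathbf e$, its duration is uniform on $[n^2,2n^2]$, and these are independent of each other and of the past on $A\cup\Gamma$. We cut the path at the ends of the marked excursions. Under $\PP^{\mathbf e}$, the durations of the resulting cycles, together with their occupation fields on $A\cup\Gamma$, are i.i.d.

Let $\Sigma_t$ be the total duration of the cycles counted up to time $t$ by an independent Poisson process of rate $\kappa$. Put $E_t:=\{\sigma_A>\Sigma_t\}$.

\begin{lem}\label{cycles}
The duration $\eta$ of a cycle satisfies $\EE\eta=n^2/\kappa$ and $\EE e^{c\eta/n^2}\le C$. There are logarithmic matrices $G_0,G_1$ on $A$ such that, with $\theta=1/(mn^2)$,
\[
\PP^{\mathbf e}(E_t)=q_{G_0}(t),\qquad\EE^{\mathbf e}[e^{-\theta\Sigma_t};E_t]\le q_{G_1}(t)\,\EE^{\mathbf e}e^{-\theta\Sigma_t}.
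\]
\end{lem}

\begin{proof}
Let $0<\theta\le1/(mn^2)$ and $\rho:=1/(\theta n^2)$. Let $R_\theta$ be the $\theta$-resolvent of $X$, restricted to $A\cup\Gamma$. The local limit theorem and the spectral gap give the standard estimate
\[
R_\theta(x,y)=\rho+m-\log_2(d(x,y)\vee1)+O(1).
\]
In particular, $R_\theta\mathbf e=\rho+O(1)$.

Let $\varphi$ be the mean of $e^{-\theta s}$ over $s\in[n^2,2n^2]$. Consider the trace of $X$ on $A\cup\Gamma$, with killing at rate $\theta$ in the original time and killing at the first marked excursion. Its generator is $-L_\theta$, where
\[
L_\theta=R_\theta^{-1}+\kappa\varphi\,\mathbf e\mathbf e^T.
\]
With $\omega:=(\kappa\varphi)^{-1}+\mathbf e^TR_\theta\mathbf e=\rho+O(1)$, we get
\[
L_\theta^{-1}=R_\theta-\frac{(R_\theta\mathbf e)(R_\theta\mathbf e)^T}{\omega},\qquad h:=\kappa\varphi L_\theta^{-1}\mathbf e=\frac{R_\theta\mathbf e}{\omega}=1+O(1/\rho).
\]
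Put $G^\theta(x,y):=L_\theta^{-1}(x,y)/(h(x)h(y))$. Its inverse is symmetric, has nonpositive off-diagonal entries, and has row sums $\kappa\varphi h(x)\mathbf e(x)$. So $G^\theta$ is a potential matrix. Since $\rho\ge m$, its restriction to $A$ is logarithmic.

For the occupation field $\ell$ of one cycle and $V=\mathrm{diag}(v)\ge0$,
\[
\EE e^{-\theta\eta-\langle v,\ell\rangle}=\kappa\varphi\,\mathbf e^T(L_\theta+V)^{-1}\mathbf e.
\]
Under the path measure $\nu$ of $G^\theta$, the field $h^2\ell$ has Laplace transform $(\kappa\varphi)^2\mathbf e^T(L_\theta+V)^{-1}\mathbf e$. Hence, under the law tilted by $e^{-\theta\Sigma_t}$, the occupation field at time $\Sigma_t$ is distributed as $h^2\ell^{G^\theta,t/\varphi}$. As $\varphi\le1$, the choice $\theta=1/(mn^2)$ gives $G_1$. The limit $\theta\downarrow0$ gives $G_0$.

Finally, put $z(\theta):=\mathbf e^TR_\theta\mathbf e-\rho$. Then
\[
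\EE e^{-\theta\eta}=\mathbf e^Th=\frac{1+\theta n^2z(\theta)}{1+\theta n^2\big(z(\theta)+(\kappa\varphi)^{-1}\big)}.
\]
We have $z(0+)=O(1)$, and the spectral gap is at least $cn^{-2}$. By the spectral expansion, $z$ is analytic and bounded for complex $|\theta|\le cn^{-2}$. The same then holds for the right-hand side, after decreasing $c$. This gives the exponential moment, and the derivative at $0$ gives the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Let $0\le t\le Cm^2$. By Lemmas \ref{lattice} and \ref{cycles}, $\PP^{\mathbf e}(E_t)\asymp q(t)$.

\emph{Upper bound.} Put $t_j:=(t-jm)_+$, and consider the first $j$ with $\Sigma_{t_j}\le n^2t$. The event $E_{t_j}$ is decreasing in the Poisson process of cycles, while $\Sigma_{t_{j-1}}$ is increasing. By Harris' inequality, \eqref{L2} and Bernstein's inequality,
\begin{align*}
\PP^{\mathbf e}(\sigma_A>n^2t)&\le\PP^{\mathbf e}(E_t)+\sum_{j\ge1}\PP^{\mathbf e}(E_{t_j})\,\PP^{\mathbf e}(\Sigma_{t_{j-1}}>n^2t)\\
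&\le Cq(t)\sum_{j\ge0}e^{2j-c(j-1)^2}\le Cq(t).
\end{align*}

\emph{Lower bound.} Put $s:=t+\lambda m$, where $\lambda\le m$, and $\theta:=1/(mn^2)$. By Lemma \ref{cycles}, $\EE^{\mathbf e}e^{-\theta(\Sigma_s-n^2s)}\le e^{Cs/m^2}\le C$. Hence
\[
\PP^{\mathbf e}(E_s,\ \Sigma_s\le n^2t)\le e^{\theta n^2t}\,\EE^{\mathbf e}[e^{-\theta\Sigma_s};E_s]\le Ce^{-\lambda}q_{G_1}(s)\le Ce^{-\lambda}\PP^{\mathbf e}(E_s).
\]
For a large constant $\lambda$, this gives $\PP^{\mathbf e}(\sigma_A>n^2t)\ge\frac12\PP^{\mathbf e}(E_s)\ge cq(t)$.

\emph{Uniform start.} For the stationary walk, the cycles form a stationary renewal process. Time $0$ lies in a marked excursion with probability at least $\kappa$, and then $A$ is not visited before the next cycle. This transfers the lower bound. The time until the next cycle has an exponential tail on the scale $n^2$, so \eqref{L2} transfers the upper bound. Thus
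\begin{equation}\label{cont}
\PP(\sigma_A>n^2t)\asymp q(t).
\end{equation}
Under $\PP^{\mathbf e}$, the law of $X_{n^2}$ dominates a constant multiple of the uniform law. So, for $C\le\lambda\le m$ and $s:=t+\lambda m/2$, \eqref{L1} and Chebyshev's inequality give
\begin{equation}\label{cont2}
\begin{split}
\PP(\sigma_A\le n^2(t+1))&\le C\big(1-q_{G_0}(s)\big)+C\,\PP^{\mathbf e}(\Sigma_s<n^2(t+2))\\
&\le C\big(1-q(t+\lambda m)\big)^{1/C}+C\lambda^{-2}.
\end{split}
\end{equation}
For smaller $\lambda\ge1$, the final bound is trivial.

\emph{Discrete time.} The number of jumps of $X$ by time $n^2t$ is Poisson with mean $4wn^2t$ and is independent of the jump chain. For $t$ as in the theorem, this mean is the threshold in \eqref{late}. Outside an event of probability $e^{-n}$, the threshold is reached between the times $n^2(t-1)$ and $n^2(t+1)$. Since $q(t)\ge e^{-t/m}\ge n^{-C}$, \eqref{cont} and \eqref{L2} give \eqref{IE}. In the same way, \eqref{cont2} gives \eqref{IE2}.

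\emph{General sets.} Split $A$ by the $64$ dyadic squares of side $2^{m-3}$. Each probability in \eqref{IE} is within a factor $64$ of its maximum over the pieces, so \eqref{IE} follows. By \eqref{harris}, some piece is missed by $\cZ_m(t+\lambda m)$ with probability at most $\PP(\cZ_m(t+\lambda m)\cap A=\emptyset)^{1/64}$. Applying \eqref{IE2} to this piece completes the proof.
\end{proof}

\section{Matrix argument}\label{matrix}

In this section we prove Proposition \ref{models}. Section \ref{claims} states two lemmas and deduces the proposition, and Section \ref{proofs} proves the lemmas.

\subsection{Claims}\label{claims}

Let $r\ge24$ and let $Z$ be a finite $r$-separated set. Put $W_z:=D(z,r/3)$ for $z\in Z$. These balls are disjoint and not adjacent. Call a set \emph{saturated} if it contains every $W_z$ that it meets. The saturation of a set is its union with all the $W_z$ that it meets.

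Let $\Omega$ be a finite saturated set. Let $\mathcal B$ be a finite family of saturated sets with weights $\theta_B\ge0$, and put $\mathcal B(z):=\{B\in\mathcal B:z\in B\}$. For $z,z'\in Z\cap\Omega$, define
\begin{equation}\label{N}
\cN^\Omega(z,z'):=\sum_{\mathcal S\subset\mathcal B(z)}\Big(\prod_{B\in\mathcal S}\theta_B\Big)\Big[G_{\Omega\cap\bigcap\mathcal S}(z,z')-1_{\{z=z'\}}\big(G_{W_z}(z,z)-3K^2\big)\Big].
\end{equation}
The term $\mathcal S=\emptyset$ is the Green function of $\Omega$, with the scales below $r$ removed from its diagonal. The other terms are nonnegative and add correlation inside the sets $B$.

\begin{lem}\label{coins}
The matrix $\cN^\Omega$ is a symmetric potential matrix. If $\Omega'\subset\Omega$ is saturated, then $(\cN^{\Omega'})^{-1}\ge(\cN^\Omega)^{-1}$ entrywise on $Z\cap\Omega'$.
\end{lem}

We make the following choice, with parameters $\varrho\ge32$ and $\mu\ge1$. Let $24\le r\le2^m/\varrho$, let $Z=Z_r$ be a maximal $r$-separated subset of $A$, and let $\Omega:=D(o,200\cdot2^m)$. The family $\mathcal B$ consists of two kinds of sets.
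\begin{enumerate}
\item[(1)] For each $j\ge0$ with $2^jr\le2^{m+3}$, and each point $v$ of a maximal $2^jr$-separated subset of $A$, take the saturation of $D(v,3\cdot2^jr)$, with weight $2^{-\beta j}$.
\item[(2)] For each $z\in Z_r$, take the saturation of $D(z,2\varrho r)$, with weight $(1-s)\mu$.
\end{enumerate}
Denote the matrix \eqref{N} by $\cN_{r,s}$, for $0\le s\le1$. Its entries are nonincreasing polynomials in $s$.

\begin{lem}\label{estimates}
Let $z,z'\in Z_r$ and $d=d(z,z')$. In the following, $c_1$ and $C_1$ depend only on $K$, the constant $C_\varrho$ depends also on $\varrho$, and $C_*$ depends also on $\varrho$ and $\mu$.
\begin{enumerate}
\item[(i)] If $z\ne z'$, then $c_1(r/d)^\beta\le\cN_{r,1}(z,z')-g(z,z')\le C_1(r/d)^\beta$.
\item[(ii)] $\cN_{r,1}(z,z)\le\gamma(z,r)+C_1$, and $|\cN_{r,s}(z,z)-\gamma(z,r)|\le C_*$.
\item[(iii)] If $d\le\varrho r$, then $\cN_{r,0}(z,z')\ge\gamma(z,r)-C_\varrho+\mu/K$.
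\item[(iv)] $|\dot\cN_{r,s}(z,z')|\le C_*1_{\{d\le6\varrho r\}}$.
\item[(v)] Let $V$ be diagonal with entries in $[0,v]$. If $d\le6\varrho r$, then
\[
(\cN_{r,s}^{-1}+V)^{-1}(z,z')\ge K^{-1}(1+C_*v)^{-C_*}.
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{models}]
We choose the constants $b,\varrho,\mu,\Lambda$ in this order, with $\Lambda\ge24Kb$. Put $r_i:=\Lambda2^mb^{-i}$, and let $i_0$ be the least $i$ with $r_i\le2^m/\varrho$.

For $P\in\cQ_i$, choose $z_P\in Z_{r_i}$ nearest to some point of $P$. Then $\hat P\subset D(z_P,2r_i)$, and the map $P\mapsto z_P$ has multiplicity bounded in terms of $K$ and $\Lambda$. Define
\[
M_{i,s}(P,Q):=K+\cN_{r_i,s}(z_P,z_Q)+\kappa_P(s)1_{\{P=Q\}},
\]
where $\kappa_P(s)$ is determined by the equality in (a). By Lemma \ref{green}(i),(iii), Lemma \ref{estimates}(ii) and \eqref{edges},
\[
c\log(\Lambda/b)-C-C_*\le\kappa_P(s)\le C\log\Lambda+C_*.
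\]
Once $b,\varrho,\mu$ are fixed, we take $\Lambda$ so large that $\kappa_P(s)\ge1$. Then $M_{i,s}$ is a potential matrix by Lemmas \ref{coins} and \ref{ops}, and (a) holds.

By \eqref{addJ}, adding the constant $K$ decreases $c_P$ and increases $c_{PQ}$. So \eqref{woodbury} gives
\[
c_P\le\frac1{\kappa_P}\le1,\qquad c_{PQ}\ge\frac{(\cN_{r_i,s}^{-1}+V)^{-1}(z_P,z_Q)}{\kappa_P\kappa_Q},
\]
where the entries of $V$ are bounded by the multiplicity of $P\mapsto z_P$. Parts (iv) and (v) of Lemma \ref{estimates} now give (b).

Since $r_{i_1}<\Lambda b$ and $A$ is $\Lambda b$-separated, the cells of $\cQ_{i_1}$ are singletons and $z_{\{x\}}=x$. So (d) follows from Lemma \ref{estimates}(i).

It remains to prove (c), with $b,\varrho,\mu$ not depending on $\Lambda$. If $\hat P=\hat Q$, then (c) holds because an entry of a potential matrix is at most the diagonal entry in its column. Let $\hat P\ne\hat Q$, and put $r:=r_i$ and $d:=d(z_{\hat P},z_{\hat Q})$. Both $d(z_P,z_{\hat P})$ and $d(z_Q,z_{\hat Q})$ are at most $4r$.

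Suppose first that $d>\varrho r$. Then $d(z_P,z_Q)\ge d/2$. Lemma \ref{estimates}(i) and two applications of Lemma \ref{green}(iv) give
\[
\cN_{r,0}(z_{\hat P},z_{\hat Q})-\cN_{r/b,1}(z_P,z_Q)\ge\Big(c_1-C_1(2/b)^\beta-C\varrho^{-\beta}\Big)(r/d)^\beta.
\]
We fix $b$ and $\varrho$ so that this is nonnegative and \eqref{edges} holds.

Suppose next that $d\le\varrho r$. By Lemma \ref{estimates}(ii) and Lemma \ref{green}(i),(iii),
\[
\cN_{r/b,1}(z_P,z_Q)\le\cN_{r/b,1}(z_P,z_P)\le\gamma(z_{\hat P},r)+C\log b.
\]
By Lemma \ref{estimates}(iii), this is at most $\cN_{r,0}(z_{\hat P},z_{\hat Q})$ when $\mu$ is large enough. This proves (c).
\end{proof}

\subsection{Proofs of the lemmas}\label{proofs}

\begin{proof}[Proof of Lemma \ref{coins}]
We construct a network whose Green function on $Z\cap\Omega$ is $\cN^\Omega$.

\emph{Adding correlation.} Attach to each $B$ an independent coin that shows $0$ with probability $1/(1+\theta_B)$ and $1$ otherwise. The vertices of the new network are the pairs $(x,\sigma)$, where $x\in\Omega$ and $\sigma$ is a possible outcome of the coins in $\mathcal B(x)$. The conductance between $(x,\sigma)$ and $(y,\sigma')$ is that of the edge $xy$, multiplied by the probability that the coins agree with both $\sigma$ and $\sigma'$. An edge from $x$ to the complement of $\Omega$ leads to a cemetery vertex, and its conductance is multiplied by the probability of $\sigma$.

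The jump chain of this network follows the original walk. It keeps the coin of a set while it stays in that set, and tosses the coin afresh on each entrance. Put $\omega_y:=\prod_{B\in\mathcal B(y)}(1+\theta_B)$. The total conductance at $(y,0)$ is that of $y$ divided by $\omega_y$. Given a path from $x$ to $y$ and initial coins $0$, the final coins are $0$ with probability $\omega_y^{-1}\prod(1+\theta_B)$, where the product is over the sets that contain the whole path. Expanding this product, we find that the Green function between $(x,0)$ and $(y,0)$ is
\[
\sum_{\mathcal S\subset\mathcal B(x)}\Big(\prod_{B\in\mathcal S}\theta_B\Big)G_{\Omega\cap\bigcap\mathcal S}(x,y).
\]

\emph{Lowering the diagonal.} Fix $z\in Z\cap\Omega$ and write $W=W_z$. We claim that
\begin{equation}\label{doeblin}
G_W(x,y)\ge\frac{G_W(z,x)G_W(z,y)}{3K^2}\qquad\text{for $x,y\in W$ adjacent to $W^c$.}
\end{equation}
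Indeed, the Harnack inequality gives $G_W(\cdot,y)\ge G_W(z,y)/K$ on $D(z,r/12)$. Let $\pi_x$ be the probability that the walk from $x$ reaches this ball before leaving $W$. Then $G_W(x,y)\ge\pi_xG_W(z,y)/K$. The entrance point is at distance at least $r/24$ from $z$, so \eqref{loggrowth} gives $G_W(z,x)\le3K\pi_x$. This proves \eqref{doeblin}.

Because every $B$ is saturated, $W\times\{0\}$ is a copy of $W$ with killed Green function $\omega_zG_W$. Let $\nu_z$ be the exit distribution from this copy for the walk started at $(z,0)$; the cemetery counts as a possible exit. Eliminating the copy by a Schur complement creates conductances $\Xi(u,v)$ between its outside neighbors. By \eqref{doeblin},
\[
\Xi(u,v)\ge\nu_z(u)\nu_z(v)/\rho_z,\qquad\rho_z:=3K^2\omega_z.
\]
Replace the copy by a single vertex $z$, joined to each $u$ with conductance $\nu_z(u)/\rho_z$. Join $u$ and $v$ with the additional conductance $\Xi(u,v)-\nu_z(u)\nu_z(v)/\rho_z\ge0$. The Schur complement on the outside is unchanged, and so is the exit distribution from $z$. Hence the only entry of the Green function that changes is the diagonal entry at $z$, where $\omega_zG_W(z,z)$ is replaced by $\rho_z$. Doing this for every $z$ produces \eqref{N}.

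Finally, the vertices of the network for $\Omega'$ are among those of the network for $\Omega$. On these vertices the two Laplacians differ only through the replacements made at points $z\notin\Omega'$, each of which subtracts the nonnegative matrix $\Xi-\nu_z\nu_z^T/\rho_z$. Schur complements of such Laplacians are entrywise monotone, and they decrease when more vertices are eliminated. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{estimates}]
Let $\Delta_B(z,z')$ be the bracket in \eqref{N} for $\mathcal S=\{B\}$. The bracket is monotone in the domain. So the sum of the terms with $\mathcal S\ne\emptyset$ lies between
\[
\sum_{B\in\mathcal B(z)}\theta_B\Delta_B(z,z')\qquad\text{and}\qquad\omega_z\sum_{B\in\mathcal B(z)}\theta_B\Delta_B(z,z').
\]
By Definition \ref{2d}(a), a vertex lies in at most $C$ sets of the first kind for each $j$, and in at most $C_\varrho$ sets of the second kind. Thus $\omega_z\le C$ when $s=1$, and $\omega_z\le C_*$ for all $s$.

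(i) A set of the first kind with index $j$ has diameter less than $8\cdot2^jr$. It contributes only if $8\cdot2^jr>d$, and then $\Delta_B\le C\log(16\cdot2^jr/d)$ by \eqref{loggrowth}. Summing over $j$ gives the upper bound. For the lower bound, choose $j$ with $2^{j-1}r<d\le2^jr$. Some set with index $j$ contains $D(z,2^{j+1}r)$, and it has $\Delta_B\ge1/K$ by Definition \ref{2d}(c).

(ii) The term $\mathcal S=\emptyset$ equals $\gamma(z,r/3)+3K^2$. By \eqref{loggrowth}, $\Delta_B(z,z)\le C(j+1)$ for sets of the first kind with index $j$, and $\Delta_B(z,z)\le C_\varrho$ for sets of the second kind.

(iii) The term $\mathcal S=\emptyset$ is at least $\gamma(z,r)-C_\varrho$ by Lemma \ref{green}. The set of the second kind centered at $z$ contributes at least $\mu/K$.

(iv) Only sets of the second kind have weights depending on $s$. They have diameter at most $6\varrho r$, and $\Delta_B\le C_\varrho$ by \eqref{loggrowth}. Differentiating \eqref{N} gives the claim.

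(v) Let $\Omega'$ be the saturation of $D(z,12\varrho r)$, and let $\cN'$ be the matrix \eqref{N} for $\Omega'$ with the same sets and weights. By Lemma \ref{coins},
\[
(\cN_{r,s}^{-1}+V)^{-1}(z,z')\ge\big((\cN')^{-1}+V|_{\Omega'}\big)^{-1}(z,z').
\]
We have $|Z_r\cap\Omega'|\le C_*$, and $\cN'(z,z')\ge1/K$ by Definition \ref{2d}(c). As in (ii), $\cN'(u,u)\le C_*$ for all $u\in Z_r\cap\Omega'$.

Now add the killing $V$ one vertex at a time. Any Green function $G$ satisfies $G(z,u)G(u,z')\le G(u,u)G(z,z')$. Killing at rate $v_u$ at $u$ therefore changes $G(z,z')$ to
\[
G(z,z')-\frac{v_uG(z,u)G(u,z')}{1+v_uG(u,u)}\ge\frac{G(z,z')}{1+v_uG(u,u)},
\]
and it does not increase any entry. This proves (v).
\end{proof}

\section{Appendix}

\subsection{Regular sets}

\begin{proof}[Proof of Corollary \ref{regular}]
Write $A=A_n$. Constants may now depend on $\delta$. Say that a sequence of potential matrices \emph{has center} $t_m=O(m^2)$ if the laws with distribution functions $\lambda\mapsto1-q_G(t_m+\lambda m)$ are tight. By \eqref{L1}, this property passes between matrices that are logarithmic for the same hierarchy. Since $g|_A$ is logarithmic for every hierarchy on $A$, it also passes between different hierarchies on the same set.

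Take the hierarchy $(\cP_k)$ of Remark \ref{cubes}, and put $U(x,y):=|x\wedge y|$. The cells of $\cP_k$ have cardinality comparable to $2^{\delta(m-k)}$. Number the points of $A$ so that every cell is an interval. This identifies $A$ with the segment $\{0,\dots,|A|-1\}\times\{0\}$.

Put $m':=\lceil\log_2|A|\rceil=\delta m+O(1)$. The cells of $\cP_{\lfloor lm/m'\rfloor}$ have length comparable to $2^{m'-l}$. So these partitions, for $0\le l\le m'$, form a hierarchy on the segment, and $\delta U$ is logarithmic for it.

The dyadic tree of the segment is contained in the binary tree of depth $m'$ and contains one of its two halves. Its covering probability therefore lies between that of the binary tree and the square root of the latter. By \eqref{binary}, it has center $m'(m'\log2-\log m')$. Hence $\delta U$ has the same center, and by scaling $U$ has center
\[
t_m:=m(\delta m\log2-\log m).
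\]
So does the dyadic tree of $A$ in its original position.

Apply \eqref{IE} at $t=t_m+\lambda m$ and \eqref{IE2} at $t=t_m-2\lambda m$. Letting $n\to\infty$ and then $\lambda\to\infty$, we see that $(\max_{x\in A}T_x-4wn^2t_m)/(n^2m)$ is tight. The corollary follows because
\[
4wn^2t_m=\frac2\pi n^2\log n\,\big(\delta\log n-\log\log n+O(1)\big).\qedhere
\]
\end{proof}

\end{document}
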